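\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newcommand{\Reals}{\mathbb{R}}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\Nb}[1]{\mathcal{N}(#1)}
\newcommand{\tr}{\mathsf{T}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{define}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Persistent Failures and Optimal Weights for the Interval-Passing Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the interval-passing algorithm (IPA) for compressed sensing with arbitrary nonnegative real measurement matrices. Yakimenka and Rosnes characterized its failures by termatiko sets, which depend only on the Tanner graph and not on the weights of its edges. Their result concerns exact recovery in finitely many iterations. We strengthen it to a classification of all coordinates that also covers the limit. Outside the largest termatiko subset of the support, a $k$-sparse signal is recovered within $2k$ iterations. Inside it, the error stays bounded away from zero on the largest \emph{persistent set} and decays geometrically elsewhere. Persistent sets coincide with termatiko sets for binary matrices, but in general they depend on the weights. We prove that every Tanner graph has weights for which the IPA is optimal: the interval of a coordinate shrinks to a point whenever the measurements and nonnegativity determine that coordinate. Next, we give an explicit Vandermonde matrix that minimizes the limiting frame-error rate among all nonnegative matrices of its size, for all signal weights at once. In particular, $2k+1$ measurements are necessary and sufficient for the IPA to converge to every $k$-sparse nonnegative signal of length $n\geq 2k+2$, whereas avoiding termatiko sets takes $\Omega(k\log(n/k))$ measurements for $k\geq 2$. Finally, we show that such a gain requires weights with a large dynamic range.
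\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{A}{sparse} vector can often be computed from far fewer linear measurements than it has coordinates. This is the subject of compressed sensing, which goes back to Cand\`es and Tao \cite{can05} and to Donoho \cite{don06}. If the vector is also nonnegative, it may be the only nonnegative solution of the measurement equations, and then linear programming finds it. With a Vandermonde matrix, $2k+1$ measurements achieve this for all $k$-sparse nonnegative vectors \cite{don05,fuc05,zar24}. It is natural to ask how much of this performance must be given up when linear programming is replaced by message passing.

The interval-passing algorithm (IPA) is a message-passing algorithm that maintains a lower and an upper bound on each coordinate. It was proposed for binary matrices by Chandar \emph{et al.} \cite{cha10} and extended to nonnegative real matrices by Ravanmehr \emph{et al.} \cite{rav12}. In \cite{yak20}, Yakimenka and Rosnes showed that exact recovery depends only on the support of the signal and the Tanner graph of the matrix, and that it fails precisely when the support contains a nonempty \emph{termatiko set}. Later work studied termatiko sets further \cite{ben21}, reduced their number by spatial coupling \cite{hab18}, and changed the message schedule \cite{hab25}. To our knowledge, \cite{yak20} remains the most precise description of when the IPA fails. In global optimization, the same update rules are known as feasibility-based bounds tightening. Belotti \emph{et al.} \cite{bel10} noted that this procedure need not terminate and showed that its limit, for a given linear system, can be computed by a linear program.

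In this work, we strengthen the characterization of \cite{yak20}. When the matrix is not binary, the IPA may run forever and converge to the signal without reaching it. We introduce \emph{persistent sets}, a subclass of termatiko sets, and decide for each coordinate whether it is recovered in finitely many iterations, recovered at a geometric rate, or not recovered at all (Theorem~\ref{thm:main}). We then show that the gap between the two kinds of sets can be as large as possible. On any Tanner graph, unit weights are the worst choice, while suitable weights remove every failure that is not caused by a second nonnegative solution (Theorem~\ref{thm:optimal}). For a Vandermonde matrix with geometrically spaced nodes we obtain the same conclusion with a polynomial bound on the number of iterations (Theorem~\ref{thm:vandermonde}). This yields the exact minimum of the limiting frame-error rate over all nonnegative matrices of a given size, and the exact number of measurements that the IPA needs. The algorithm itself is not modified. As in \cite{yak20}, measurements are noiseless and arithmetic is exact.

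The paper has the following structure. Section~\ref{sec:notation} fixes notation and recalls the IPA. Section~\ref{sec:failing} introduces persistent sets and classifies the coordinates. Weights for a prescribed Tanner graph, including a bound for column-regular graphs, are the topic of Section~\ref{sec:weights}. Vandermonde matrices are treated in Section~\ref{sec:vandermonde}, and Section~\ref{sec:conclusion} concludes.

\section{Notation and Background}\label{sec:notation}

This section states the recovery problem and the algorithm, mostly in the notation of \cite{yak20}.

\subsection{Notation}
We write $[n]=\{1,\dotsc,n\}$, $\supp(\vec x)=\{v : x_v\neq 0\}$, and $\vec 1_X$ for the indicator vector of a set $X$. Inequalities between vectors hold coordinatewise, and $\vec x\wedge\vec z$ is the coordinatewise minimum.

\subsection{Nonnegative Compressed Sensing}
Throughout, the measurement matrix $A=(a_{cv})\in\Reals_{\geq0}^{m\times n}$ has no zero column, the signal is $\vec x\in\Reals_{\geq0}^n$, and $\vec y=A\vec x$. Coordinate $v$ is \emph{identifiable} if $x'_v=x_v$ for every $\vec x'\geq\vec 0$ with $A\vec x'=\vec y$. The signal is identifiable if all its coordinates are. Equivalently, no nonzero vector in the kernel of $A$ is nonnegative outside $\supp(\vec x)$, so identifiability of $\vec x$ depends only on its support.

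Our optimality statements are relative to identifiability. This is the limit for any method that, like the IPA, produces bounds valid for all nonnegative solutions. Decoders that select a solution by its sparsity are not subject to this limit.

\subsection{Tanner Graph}
The Tanner graph of $A$ has variable nodes $V=[n]$, measurement nodes $C=[m]$, and an edge $(c,v)$ of \emph{weight} $a_{cv}$ whenever $a_{cv}>0$. The set of neighbors of a node or of a set of nodes is $\Nb{\cdot}$, and $\Delta\geq2$ is an upper bound on all node degrees. For $Z\subseteq V$, let
\[
\varphi(Z)=\{v\in V : \text{every } c\in\Nb{v}\text{ has a neighbor in } Z\setminus\{v\}\}.
\]
The map $\varphi$ is monotone with respect to inclusion.

\subsection{Interval-Passing Algorithm}
The IPA \cite[Alg.~1]{yak20} starts from $\mu_v^{(0)}=0$ and $M_v^{(0)}=\min_{c\in\Nb v}y_c/a_{cv}$. In iteration $\ell\geq1$ it computes
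\begin{align}
\mu_v^{(\ell)}&=\max\Big\{0,\ \max_{c\in\Nb v}\frac1{a_{cv}}\Big(y_c-\sum_{u\neq v}a_{cu}M_u^{(\ell-1)}\Big)\Big\},\label{eq:lower}\\
M_v^{(\ell)}&=\min_{c\in\Nb v}\frac1{a_{cv}}\Big(y_c-\sum_{u\neq v}a_{cu}\mu_u^{(\ell-1)}\Big).\label{eq:upper}
\end{align}
It halts and outputs $\vec\mu^{(\ell)}$ when an iteration changes no bound. We regard the bounds as defined for all $\ell$, so they are eventually constant if the algorithm halts. The IPA \emph{recovers $\vec x$ exactly} if $\vec\mu^{(\ell)}=\vec x$ for some $\ell$, and it \emph{converges to} $\vec x$ if $\vec\mu^{(\ell)}\to\vec x$.

Let $B$ be the binary matrix with the same Tanner graph as $A$. Following \cite[Def.~1]{yak20}, a set $T\subseteq V$ is a \emph{termatiko set} if the IPA outputs $\vec 0$ for the matrix $B$ and the signal $\vec 1_T$.

\begin{example}\label{ex:small}
Let
\[
A=\begin{pmatrix}1&1&1\\1&3&9\end{pmatrix},\qquad \vec x=(1,0,0)^\tr .
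\]
Here $B$ is the all-one matrix and $\{1\}$ is a termatiko set. Nevertheless, $\vec M^{(0)}=(1,\frac13,\frac19)^\tr$ gives $\mu_1^{(1)}=\frac59$, and in general $\mu_1^{(2j)}=1-(4/9)^j$. The IPA never halts, and it converges to $\vec x$.
\end{example}

\section{Failing Sets for Real Measurement Matrices}\label{sec:failing}

We first rewrite the IPA in terms of its errors (Section~\ref{sec:recursion}). This leads to persistent sets (Section~\ref{sec:persistent}) and to the classification of all coordinates (Section~\ref{sec:classification}).

\subsection{Error Recursion}\label{sec:recursion}
For $\vec z\in\Reals^n_{\geq0}$, define
\[
\Phi(\vec z)_v=\min_{c\in\Nb v}\frac1{a_{cv}}\sum_{u\neq v}a_{cu}z_u,\qquad \Psi=\Phi\circ\Phi .
\]
Each coordinate of $\Phi$, and hence of $\Psi$, is the minimum of finitely many linear forms with nonnegative coefficients. Thus both maps are monotone, continuous, and positively homogeneous. Moreover,
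\begin{equation}\label{eq:support}
\supp(\Phi(\vec z))=\varphi(\supp(\vec z)).
\end{equation}
The last assertion of the next lemma is the greatest-fixed-point description of bounds tightening (cf.\ \cite{bel10}) in our setting.

\begin{lemma}\label{lem:recursion}
Let $\vec d^{(0)}=\vec x$ and $\vec d^{(j+1)}=\vec x\wedge\Psi(\vec d^{(j)})$. Then, for all $\ell\geq0$,
\begin{equation}\label{eq:errors}
\vec x-\vec\mu^{(\ell)}=\vec d^{(\lceil\ell/2\rceil)},\qquad
\vec M^{(\ell)}-\vec x=\Phi\big(\vec d^{(\lfloor\ell/2\rfloor)}\big).
\end{equation}
The sequence $\vec d^{(j)}$ is nonincreasing. Its limit $\vec d$ is the greatest vector $\vec z\geq\vec 0$ with $\vec z\leq\vec x$ and $\vec z\leq\Psi(\vec z)$.
\end{lemma}

\begin{IEEEproof}
Substituting $\vec y=A\vec x$ into the initialization gives \eqref{eq:errors} for $\ell=0$. Substituting it into \eqref{eq:lower} and \eqref{eq:upper} gives
\[
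\vec x-\vec\mu^{(\ell)}=\vec x\wedge\Phi(\vec M^{(\ell-1)}-\vec x),\qquad
\vec M^{(\ell)}-\vec x=\Phi(\vec x-\vec\mu^{(\ell-1)}),
\]
and \eqref{eq:errors} follows by induction. Since $\vec d^{(1)}\leq\vec d^{(0)}$ and $\Psi$ is monotone, the sequence is nonincreasing. By continuity, $\vec d=\vec x\wedge\Psi(\vec d)$. Finally, if $\vec 0\leq\vec z\leq\vec x\wedge\Psi(\vec z)$, then $\vec z\leq\vec d^{(j)}$ for all $j$ by induction.
\end{IEEEproof}

The bounds depend only on $A$ and $\vec y$. Hence \eqref{eq:errors} shows that
\begin{equation}\label{eq:valid}
\vec\mu^{(\ell)}\leq\vec x'\leq\vec M^{(\ell)}\quad\text{for all }\vec x'\geq\vec 0\text{ with }A\vec x'=\vec y .
\end{equation}
If the IPA converges to $\vec x$, then $\vec d=\vec 0$, so $\vec M^{(\ell)}\to\vec x$ as well, and $\vec x$ is identifiable.

\subsection{Persistent Sets}\label{sec:persistent}

\begin{define}
A set $P\subseteq V$ is \emph{persistent} if $P=\supp(\vec z)$ for some $\vec z\geq\vec 0$ with $\vec z\leq\Psi(\vec z)$. We call $\vec z$ a \emph{witness} for $P$.
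\end{define}

A vector $\vec z\geq\vec 0$ is a witness if and only if $\vec z\leq\Phi(\vec z')$ and $\vec z'\leq\Phi(\vec z)$ for some $\vec z'\geq\vec 0$. Written out, this says that for every edge $(c,v)$,
\begin{equation}\label{eq:cone}
a_{cv}z_v\leq\sum_{u\neq v}a_{cu}z'_u,\qquad a_{cv}z'_v\leq\sum_{u\neq v}a_{cu}z_u .
\end{equation}
Persistence can therefore be tested by linear programming. For binary $A$ and $\vec z=\vec z'$, these are the inequalities of the fundamental cone from coding theory \cite{von05}.

\begin{lemma}\label{lem:sets}
The following statements hold.
\begin{enumerate}
\item A set $T$ is a termatiko set if and only if $T\subseteq\varphi(\varphi(T))$.
\item Every persistent set is a termatiko set. If $A$ is binary, the converse also holds.
\item Both families of sets are closed under union.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $\Psi_B$ be the map $\Psi$ for the binary matrix $B$. By Lemma~\ref{lem:recursion}, $T$ is a termatiko set if and only if $\vec 1_T\leq\Psi_B(\vec 1_T)$. The right-hand side is an integer vector with support $\varphi(\varphi(T))$, which proves 1). It also shows that $\vec 1_T$ is a witness when $A=B$. For any $A$, taking supports in $\vec z\leq\Psi(\vec z)$ shows that a persistent set satisfies the condition in 1). This proves 2). Termatiko sets are closed under union because $\varphi$ is monotone. The coordinatewise maximum of two witnesses is a witness because $\Psi$ is monotone.
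\end{IEEEproof}

Statement 1) is a compact form of the criterion in \cite[Thm.~2]{yak20}. In Example~\ref{ex:small}, all three singletons are termatiko sets. However, $\Psi(\vec 1_{\{v\}})_v$ equals $\frac49,\frac43,\frac49$ for $v=1,2,3$, so $\{2\}$ is the only persistent singleton.

\subsection{Classification of the Coordinates}\label{sec:classification}

By Lemma~\ref{lem:sets}, every set has a largest termatiko subset and a largest persistent subset, possibly empty, and the former contains the latter.

\begin{thm}\label{thm:main}
There are constants $\alpha,\beta>0$ and $0<\rho<1$, depending only on $A$, with the following property. Let $\vec x\geq\vec 0$ have support $X$. Let $T$ be the largest termatiko subset of $X$, and let $P$ be the largest persistent subset of $X$.
\begin{enumerate}
\item If $v\notin T$, then $x_v-\mu_v^{(\ell)}=0$ for all $\ell\geq2|X\setminus T|$.
\item If $v\in T\setminus P$, then $0<x_v-\mu_v^{(\ell)}\leq\beta\rho^\ell\lVert\vec x\rVert_\infty$ for all $\ell$.
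\item If $v\in P$, then $x_v-\mu_v^{(\ell)}\geq\alpha\min_{u\in P}x_u$ for all $\ell$.
\end{enumerate}
The same three conclusions hold for $M_v^{(\ell)}-x_v$ in the cases $v\notin\varphi(T)$, $v\in\varphi(T)\setminus\varphi(P)$, and $v\in\varphi(P)$, respectively.
\end{thm}

\begin{IEEEproof}
There are finitely many supports, so the constants may be chosen separately for each $X$. Fix a witness $\vec z$ for $P$ with $\lVert\vec z\rVert_\infty\leq1$.

\emph{Exact Recovery.}
Let $X_j=\supp(\vec d^{(j)})$. By \eqref{eq:support}, $X_0=X$ and $X_{j+1}=X\cap\varphi(\varphi(X_j))$. These sets are nonincreasing, and by induction they contain $T$. If $X_{j+1}=X_j$, then $X_j$ is a termatiko set, so $X_j=T$. Hence $X_j=T$ for all $j\geq|X\setminus T|$. Together with \eqref{eq:support} and \eqref{eq:errors}, this proves 1) and the strict inequality in 2), for both bounds.

\emph{Persistent Errors.}
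If $P\neq\varnothing$, put $\xi=\min_{u\in P}x_u$. Then $\xi\vec z$ is a witness and $\xi\vec z\leq\vec x$. Lemma~\ref{lem:recursion} gives $\vec d^{(j)}\geq\xi\vec z$ and $\Phi(\vec d^{(j)})\geq\xi\Phi(\vec z)$ for all $j$. The supports of $\vec z$ and $\Phi(\vec z)$ are $P$ and $\varphi(P)$, which proves 3) for both bounds.

\emph{Geometric Decay.}
Let $W=X\setminus P$. For $v\in W$, write $\Psi(\cdot)_v$ as the minimum of a finite set $\mathcal L_v$ of linear forms with nonnegative coefficients. Let $\mathcal L'_v\subseteq\mathcal L_v$ consist of the forms whose coefficients vanish on $P$. Define vectors $\vec b^{(i)}$, zero outside $W$, by $\vec b^{(0)}=\vec 1_W$ and
\[
b_v^{(i+1)}=\min\big(\{1\}\cup\{L(\vec b^{(i)}) : L\in\mathcal L'_v\}\big),\qquad v\in W.
\]
This sequence is nonincreasing, and its limit $\vec b$ satisfies $b_v\leq L(\vec b)$ for all $v\in W$ and $L\in\mathcal L'_v$.

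We claim that $\vec b+s\vec z$ is a witness for large $s>0$. For $v\in P$, its $v$-th coordinate is $sz_v\leq\Psi(s\vec z)_v\leq\Psi(\vec b+s\vec z)_v$. For $v\in W$, its $v$-th coordinate is $b_v$. If $L\in\mathcal L'_v$, then $L(\vec b+s\vec z)=L(\vec b)\geq b_v$. If $L\in\mathcal L_v\setminus\mathcal L'_v$, then $L(\vec z)>0$, so $L(\vec b+s\vec z)\geq1\geq b_v$ for large $s$. The other coordinates are zero, and the claim follows. The support of this witness lies in $X$, so the maximality of $P$ forces $\vec b=\vec 0$. Thus there is an $I\geq1$ with $\lVert\vec b^{(I)}\rVert_\infty\leq\frac12$.

Now suppose that $d_v^{(j)}\leq\eta$ for all $v\in W$. We show by induction on $i$ that $d_v^{(j+i)}\leq\eta b_v^{(i)}$ for all $v\in W$. The case $i=0$ is the assumption. For the inductive step, we have $d_v^{(j+i+1)}\leq d_v^{(j)}\leq\eta$. Also, for $L\in\mathcal L'_v$,
\[
d_v^{(j+i+1)}\leq L(\vec d^{(j+i)})\leq\eta L(\vec b^{(i)}),
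\]
because $L$ ignores $P$ and $\vec d^{(j+i)}$ vanishes outside $X$. This completes the induction. Taking $i=I$ repeatedly, we obtain
\begin{equation}\label{eq:halving}
d_v^{(j)}\leq2^{-\lfloor j/I\rfloor}\lVert\vec x\rVert_\infty\qquad\text{for all }v\notin P .
\end{equation}
By \eqref{eq:errors}, this proves 2) for the lower bounds with $\rho=2^{-1/(2I)}$. If $v\notin\varphi(P)$, then some $c\in\Nb v$ has no neighbor in $P\setminus\{v\}$. Hence $\Phi(\vec d^{(j)})_v\leq a_{cv}^{-1}\sum_{u\notin P}a_{cu}d_u^{(j)}$, and \eqref{eq:halving} proves 2) for the upper bounds.
\end{IEEEproof}

\begin{cor}\label{cor:criterion}
The IPA recovers $\vec x$ exactly if and only if $T=\varnothing$, and it converges to $\vec x$ if and only if $P=\varnothing$. If $P\neq T$, it never halts.
\end{cor}

The first equivalence is the main theorem of \cite{yak20} (Theorem~3 there). The statement that only the positions of the nonzero entries of $A$ matter \cite[Thm.~1]{yak20} holds for exact recovery, but by Example~\ref{ex:small} it does not extend to convergence. Lemma~\ref{lem:sets} shows that the difference is always in favor of nonbinary weights. If the IPA converges to $\vec x$ with unit weights, then it does so with all weights on the same Tanner graph.

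\section{Optimal Weights for a Given Tanner Graph}\label{sec:weights}

In this section, we show that the weights can always be chosen so that \eqref{eq:valid} is the only obstacle to convergence.

\subsection{Acyclic Matrices}

Scaling the rows and columns of $A$ by positive numbers does not change its persistent sets. We ask that, under any scaling, the dominant entries form no cycle.

\begin{define}\label{def:acyclic}
Let $K\geq1$. The matrix $A$ is \emph{$K$-acyclic} if the following holds. Whenever $\vec r\in\Reals^m_{\geq0}$ and $\vec s\in\Reals^n_{\geq0}$ satisfy $r_ca_{cv}s_v\leq1$ for all $c$ and $v$, the edges with $r_ca_{cv}s_v\geq1/K$ form a forest.
\end{define}

This is a quantitative form of genericity in tropical geometry \cite{dev04}. The idea that a linear system with generic, widely separated coefficients is governed by its dominant terms also comes from that field (see, e.g., \cite{all15}). Our proofs use no results from it.

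\begin{lemma}\label{lem:existence}
Every Tanner graph is the Tanner graph of a $K$-acyclic matrix, for every $K\geq1$.
\end{lemma}

\begin{IEEEproof}
Choose $t>K^m$, number the edges, and give the $i$-th edge the weight $t^{2^i}$. For a cycle, divide the product of the weights of its odd-position edges by that of its even-position edges. An alternating sum of distinct powers of $2$ is a nonzero integer, so this ratio is at least $t$ or at most $1/t$. The ratio is unchanged by scaling, since the factor of each node on the cycle cancels. A cycle has at most $2m$ edges. If all its scaled weights were in $[1/K,1]$, the ratio would lie in $[K^{-m},K^m]$, a contradiction.
\end{IEEEproof}

The same proof applies, for all large $t$, to weights $t^{\omega_{cv}}$ whenever no cycle has a vanishing alternating sum of exponents $\omega_{cv}$. Almost every choice of real exponents has this property.

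\subsection{Optimality of the IPA}

\begin{thm}\label{thm:optimal}
Let $A$ be $\Delta^{4m}$-acyclic. Then, for every $\vec x\geq\vec 0$ and every $v\in V$,
\[
M_v^{(\ell)}-\mu_v^{(\ell)}\to0\quad\text{if and only if}\quad\text{coordinate $v$ is identifiable}.
\]
In particular, every Tanner graph has weights for which the IPA converges to every identifiable signal.
\end{thm}

\begin{IEEEproof}
The ``only if'' part follows from \eqref{eq:valid}, and the last sentence follows from the equivalence and Lemma~\ref{lem:existence}. For the ``if'' part, let $\vec z=\vec d$ and $\vec z'=\Phi(\vec d)$ be the limiting errors of the lower and upper bounds. They satisfy \eqref{eq:cone}, and $\supp(\vec z)\subseteq X=\supp(\vec x)$. Put $s_v=\max\{z_v,z'_v\}$. Assume that some identifiable coordinate $v_0$ has $s_{v_0}>0$. We construct a cycle that violates Definition~\ref{def:acyclic}.

\emph{A Dual Vector.}
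Let $\sigma=1$ if $z'_{v_0}\geq z_{v_0}$, and let $\sigma=-1$ otherwise. In the second case $z_{v_0}>0$, so $v_0\in X$. Since $v_0$ is identifiable, $\vec x$ maximizes $\sigma x'_{v_0}$ subject to $A\vec x'=\vec y$ and $\vec x'\geq\vec 0$. By linear programming duality and complementary slackness, there is an $\vec h\in\Reals^m$ such that $\vec g=A^\tr\vec h$ satisfies $\vec g\geq\sigma\vec 1_{\{v_0\}}$, with equality on $X$. Therefore
\begin{equation}\label{eq:dual}
\sigma g_{v_0}\geq1,\qquad\text{and}\qquad g_v\geq0,\quad z_vg_v=0\quad\text{for all }v\neq v_0 .
\end{equation}

\emph{Values of Directed Edges.}
Assign values to the two directions of each edge $(c,v)$ by
\[
\big(\nu(c\to v),\,\nu(v\to c)\big)=
\begin{cases}
|h_c|\,a_{cv}\,(z_v,\,z'_v),&\text{if }h_c\geq0,\\
|h_c|\,a_{cv}\,(z'_v,\,z_v),&\text{if }h_c<0.
\end{cases}
\]
The larger of the two values is $|h_c|a_{cv}s_v$. Let $\nu^*$ be the largest value of any directed edge. It is positive, since $g_{v_0}\neq0$ and $s_{v_0}>0$. Multiplying \eqref{eq:cone} by $|h_c|$ gives
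\begin{equation}\label{eq:flow-c}
\nu(v\to c)\leq\sum_{u\in\Nb c\setminus\{v\}}\nu(c\to u).
\end{equation}
Consider the corresponding inequality at a variable node,
\begin{equation}\label{eq:flow-v}
\nu(c\to v)\leq\sum_{c'\in\Nb v\setminus\{c\}}\nu(v\to c').
\end{equation}
It is trivial if $h_c=0$. It also holds in the following two cases.
\begin{itemize}
\item If $h_c>0$ and $z_vg_v\leq0$, then
$h_ca_{cv}z_v\leq\sum_{c':\,h_{c'}<0}|h_{c'}|a_{c'v}z_v$.
\item If $h_c<0$ and $g_v\geq0$, then
$|h_c|a_{cv}z'_v\leq\sum_{c':\,h_{c'}>0}h_{c'}a_{c'v}z'_v$.
\end{itemize}
By \eqref{eq:dual}, inequality \eqref{eq:flow-v} can thus fail only if $v=v_0$ and $\sigma h_c>0$. In that case, the choice of $\sigma$ gives $\nu(c\to v_0)\leq\nu(v_0\to c)$.

\emph{A Cycle of Dominant Edges.}
It follows that every directed edge of positive value can be continued by a directed edge of at least $1/\Delta$ times that value, without reversing direction except possibly at $v_0$. Start with an edge of value $\nu^*$ and continue in this way to a walk with $4m+1$ edges. Each of them has value at least $\Delta^{-4m}\nu^*$.

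Suppose that the edges of the walk form a forest. In a forest, a walk that never reverses direction is a path. Hence our walk visits $v_0$ at most once, since the part between two consecutive visits would be closed and have no reversal. It therefore consists of at most two paths. A path in the Tanner graph has at most $2m$ edges, so the walk has at most $4m$ edges, a contradiction.

The edges of the walk thus contain a cycle. With $r_c=|h_c|/\nu^*$, we have $r_ca_{cv}s_v\leq1$ everywhere and $r_ca_{cv}s_v\geq\Delta^{-4m}$ on this cycle. This contradicts the assumption on $A$.
\end{IEEEproof}

By Theorem~\ref{thm:main}, the convergence in Theorem~\ref{thm:optimal} is geometric. Redundant rows, which were used in \cite{yak20} to remove termatiko sets, do not change the set of solutions. For the matrices of Theorem~\ref{thm:optimal}, they therefore cannot enlarge the set of signals to which the IPA converges.

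\subsection{Column-Regular Matrices}

If all columns have $a$ nonzero entries and there are no $4$-cycles, then nonempty termatiko sets have size at least $a$ \cite[Thm.~5]{yak20}. Girth $8$ gives nothing better. Indeed, take $K_{a,a}$ with a variable node at each vertex and a measurement node on each edge. This Tanner graph has girth $8$, and each side of $K_{a,a}$ is a termatiko set of size $a$. Weights do improve the bound. The proof below adapts a counting argument that Khajehnejad \emph{et al.} \cite{kha09} used for linear programming recovery.

\begin{lemma}\label{lem:girth}
Let $A$ be $\Delta$-acyclic, with $a\geq2$ nonzero entries in each column and girth at least $2\gamma$, where $\gamma\geq2$ is an integer. Then every nonempty persistent set $P$ satisfies
\[
|P|\geq\frac1a\sum_{i=0}^{\gamma-1}(a-1)^i .
\]
In particular, $|P|\geq(a-1)^2+1$ if the girth is at least $8$.
\end{lemma}

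\begin{IEEEproof}
Take $\vec z,\vec z'$ satisfying \eqref{eq:cone} with $\supp(\vec z)=P$. Let $\vec s=\vec z+\vec z'$, $D=\supp(\vec s)$, and $N=\Nb P$. The second inequality in \eqref{eq:cone} shows that $\Nb D=N$. Adding the two inequalities gives $a_{cv}s_v\leq\sum_{u\neq v}a_{cu}s_u$.

Put $r_c=1/\max_v(a_{cv}s_v)$ for $c\in N$ and $r_c=0$ otherwise. Every $c\in N$ then has two edges with $r_ca_{cv}s_v\geq1/\Delta$. These edges form a forest on $N\cup D$, so $2|N|<|N|+|D|$. We can thus choose $D'\subseteq D$ with $|D'|=|N|$. The subgraph induced by $N\cup D'$ has $2|N|$ nodes and average degree $a$. By the Moore bound of Alon \emph{et al.} \cite{alo02}, a graph of average degree $a\geq2$ and girth at least $2\gamma$ has at least $2\sum_{i=0}^{\gamma-1}(a-1)^i$ nodes. The result follows from $|N|\leq a|P|$.
\end{IEEEproof}

\section{Vandermonde Measurement Matrices}\label{sec:vandermonde}

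We now optimize over the Tanner graph as well. For $2\leq m<n$ and $t>1$, let $A(m,n,t)$ be the $m\times n$ matrix with entries
\[
a_{cv}=t^{(c-1)(v-1)} .
\]
Its Tanner graph is complete bipartite, so \emph{every} subset of $V$ is a termatiko set and no nonzero signal is recovered exactly.

\subsection{Signals to Which the IPA Converges}

Call $F\subseteq V$ a \emph{Gale set} if $|F|=m-1$ and any two elements of $V\setminus F$ have an even number of elements of $F$ between them. The convex hull of the columns of $A(m,n,t)$ is a cyclic polytope of dimension $m-1$. Gale \cite{gal63} showed that this polytope is simplicial, that the vertex sets of its facets are the Gale sets, and that every set of at most $(m-1)/2$ columns lies in a facet. The equivalence of 2) and 3) below is a known consequence (cf.\ \cite{don05}). The new assertions are those about the IPA.

\begin{thm}\label{thm:vandermonde}
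Let $A=A(m,n,t)$ with $t\geq4m+1$, and let $\vec x\geq\vec 0$. The following are equivalent.
\begin{enumerate}
\item The IPA converges to $\vec x$.
\item The signal $\vec x$ is identifiable.
\item The support of $\vec x$ is contained in a Gale set.
\end{enumerate}
If they hold, then for all $\ell\geq0$,
\begin{equation}\label{eq:rate}
\lVert\vec x-\vec\mu^{(\ell)}\rVert_\infty\leq t^{mn}\Big(1-\frac1{2m}\Big)^{\ell}\lVert\vec x\rVert_\infty .
\end{equation}
\end{thm}

\begin{IEEEproof}
The proof is given in the appendix.
\end{IEEEproof}

For $t=4m+1$, the entries are integers with $O(mn\log m)$ bits, and relative error $\varepsilon$ is reached after $O(m^2n\log m+m\log(1/\varepsilon))$ iterations.

\subsection{Minimum Frame-Error Rate and Number of Measurements}

By Corollary~\ref{cor:criterion}, convergence depends on the signal only through its support. The \emph{limiting frame-error rate at weight $k$} is the fraction of $k$-subsets of $V$ for which the IPA does not converge to the signal. For binary matrices, this is the frame-error rate considered in \cite{yak20}.

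\begin{cor}\label{cor:fer}
Let $2\leq m<n$ and $t\geq4m+1$. For every $k\in[n]$, the matrix $A(m,n,t)$ has the smallest limiting frame-error rate at weight $k$ among all nonnegative $m\times n$ matrices. This minimum is $1-G_k/\binom nk$, where $G_k$ is the number of $k$-sets contained in a Gale set.
\end{cor}

\begin{IEEEproof}
Theorem~\ref{thm:vandermonde} gives the stated value for $A(m,n,t)$. It remains to show that, for any $A$, at most $G_k$ sets of size $k$ are supports of identifiable signals.

Identifiability is preserved by scaling the columns and by enlarging the row space. Scale the columns to have sum $1$, enlarge the row space to dimension $m$, and choose a basis of it that starts with the all-one vector. The columns become $(1,\vec p_v)$, where the points $\vec p_v$ affinely span $\Reals^{m-1}$. Let $Q$ be their convex hull.

Suppose that $\vec 1_X$ is identifiable and $|X|=k$. Let $Q'$ be the face of $Q$ whose relative interior contains $\frac1k\sum_{v\in X}\vec p_v$. This point is a convex combination, with positive coefficients, of all the $\vec p_v$ in $Q'$. Identifiability implies that $X=\{v:\vec p_v\in Q'\}$ and that these points are affinely independent. Hence $Q'$ determines $X$ and has dimension $k-1$. It is a proper face, since $n>m$. By McMullen's upper bound theorem \cite{mcm70}, an $(m-1)$-dimensional convex hull of $n$ points has no more proper faces of dimension $k-1$ than the cyclic polytope on $n$ points, which has $G_k$.
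\end{IEEEproof}

\begin{cor}\label{cor:measurements}
Let $k\geq1$ and $n\geq2k+2$. The least $m$ such that, for some nonnegative $m\times n$ matrix, the IPA converges to every $k$-sparse nonnegative signal is $m=2k+1$. In contrast, a matrix with no nonempty termatiko set of size at most $k$ has $m\geq\log_2\binom n{\lfloor k/2\rfloor}$.
\end{cor}

\begin{IEEEproof}
For $m=2k+1$, every set of size at most $k$ lies in a Gale set, and Theorem~\ref{thm:vandermonde} applies. The two lower bounds are standard. If $m\leq2k$, there is a nonzero kernel vector with at most $2k+1$ nonzero entries. Its positive and negative parts have the same measurements, and one of them is $k$-sparse. If $2^m<\binom n{\lfloor k/2\rfloor}$, two distinct sets of $\lfloor k/2\rfloor$ columns of $B$ have the same sum modulo $2$. Their symmetric difference $D$ has size at most $k$, and every measurement node has an even number of neighbors in $D$. Thus $D\subseteq\varphi(D)\subseteq\varphi(\varphi(D))$, and $D$ is a termatiko set.
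\end{IEEEproof}

\begin{example}
The binary $33\times121$ array code matrix $H(11,3)$ has termatiko sets of size $3$ \cite[Thm.~6]{yak20}, and they are persistent. With the dense matrix $A(33,121,133)$ of the same size, the IPA converges to every $16$-sparse nonnegative signal.
\end{example}

\subsection{Size of the Weights}

The weights used above are very large. The next lemma shows that, for a fixed number of measurements, the logarithm of their dynamic range must grow at least as a power of $n$.

\begin{lemma}\label{lem:range}
Suppose that the nonzero entries of $A$ lie in $[1,R]$ and that the IPA converges to every $1$-sparse nonnegative signal. Then $n\leq2(2+2\log_2R)^m$.
\end{lemma}

\begin{IEEEproof}
Put the zero entries in one class, and classify the other entries by $\lfloor2\log_2a_{cv}\rfloor$. There are at most $2+2\log_2R$ classes. If the bound fails, then three columns $v,u,u'$ agree in class in every row. They have the same support, and their nonzero entries in any row differ by a factor of at most $\sqrt2$. Hence $\vec z=\vec 1_{\{v\}}$ and $\vec z'=\vec 1_{\{u,u'\}}/\sqrt2$ satisfy \eqref{eq:cone}. So $\{v\}$ is persistent, which contradicts Corollary~\ref{cor:criterion}.
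\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

We have refined the termatiko characterization of the failures of the IPA into a classification of each coordinate as exactly recovered, geometrically recovered, or not recovered. The last class is described by persistent sets, which depend on the weights. Every Tanner graph has weights for which the IPA finds all identifiable coordinates. A Vandermonde matrix attains the smallest possible limiting frame-error rate at every weight, and $2k+1$ of its rows suffice for all $k$-sparse nonnegative signals. These results rely on exact arithmetic and large weights, and we make no claim about noisy measurements. The best number of measurements for a prescribed dynamic range remains open, as does the optimal design of binary matrices.

\section*{Appendix\\Proof of Theorem~\ref{thm:vandermonde}}

The implication from 1) to 2) was noted after \eqref{eq:valid}. If 3) fails, then $\vec x\neq\vec 0$ and $\vec y/\lVert\vec x\rVert_1$ lies in no facet of the cyclic polytope. It is then a convex combination of all $n$ columns with positive coefficients. Since $n>m$, these coefficients can be perturbed along a nonzero kernel vector, so 2) fails.

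It remains to derive \eqref{eq:rate} from 3). Let $\supp(\vec x)\subseteq F$ for a Gale set $F=\{f_1<\dotsb<f_{m-1}\}$, and put $\theta=1-1/(2m)$. We construct nonnegative vectors $\vec p$ and $\vec q$ with $\supp(\vec p)=F$ such that
\begin{equation}\label{eq:contraction}
\Phi(\vec p)\leq\theta\vec q\qquad\text{and}\qquad\Phi(\vec q)_v\leq\theta p_v\quad\text{for all }v\in F.
\end{equation}

\emph{Assigning Intervals to Rows.}
Define the integer intervals
\[
J_1=[1,f_1],\qquad J_c=[f_{c-1},f_c]\quad(1<c<m),\qquad J_m=[f_{m-1},n].
\]
The node $f_i$ lies in $J_i$ and $J_{i+1}$ only. A node $u\notin F$ lies in a single interval $J_c$, with $c=1+|\{i:f_i<u\}|$. Since $F$ is a Gale set, this index has the same parity for all $u\notin F$. Call the rows of this parity \emph{upper} and the other rows \emph{lower}. Then $J_c\subseteq F$ for every lower row $c$. Every node lies in the interval of exactly one upper row, and every node of $F$ lies in the interval of exactly one lower row.

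\emph{Scaling the Columns.}
Each pair $\{v,v+1\}$ lies in exactly one interval, say $J_{c(v)}$. Put $w_1=1$ and $w_{v+1}=t^{1-c(v)}w_v$. Then $t^{-(m-1)(n-1)}\leq w_v\leq1$ for all $v$, and
\[
\frac{a_{c,v+1}w_{v+1}}{a_{cv}w_v}=t^{\,c-c(v)} .
\]
So $a_{cv}w_v$, as a function of $v$, is constant on $J_c$ and drops by a factor of at least $t$ with each step away from $J_c$. For $v\in J_c$, this gives
\begin{equation}\label{eq:tail}
\sum_{u\notin J_c}\frac{a_{cu}w_u}{a_{cv}w_v}\leq\frac2{t-1}\leq\frac1{2m}.
\end{equation}

\emph{The Vectors $\vec p$ and $\vec q$.}
For $v\in J_c$, define a label $\lambda(c,v)\in[m]$ by
\[
\lambda(i,f_i)=i,\qquad\lambda(i+1,f_i)=m-i,\qquad\lambda(c,u)=m\quad\text{for }u\in J_c\setminus F.
\]
For $v\in V$, let $q_v=\lambda(c,v)w_v$, where $c$ is the upper row with $v\in J_c$. For $v\in F$, let $p_v=\lambda(c,v)w_v$, where $c$ is the lower row with $v\in J_c$. For $v\notin F$, let $p_v=0$.

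Fix a row $c$, and let $\vec b=\vec p$ if $c$ is upper and $\vec b=\vec q$ if $c$ is lower. In both cases, $b_u=0$ for all $u\in J_c\setminus F$. For $u\in J_c\cap F$, the ratio $b_u/w_u$ is the label of $u$ in its other row. It equals $c-1$ for $u=f_{c-1}$ and $m-c$ for $u=f_c$. The node $f_{c-1}$ is absent when $c=1$ and the node $f_c$ is absent when $c=m$, and the corresponding expression is then zero. Hence, for $v\in J_c$,
\[
\sum_{u\in J_c\setminus\{v\}}\frac{b_u}{w_u}=
\begin{cases}
c-1,&\text{if }v=f_c,\\
m-c,&\text{if }v=f_{c-1},\\
m-1,&\text{if }v\notin F.
\end{cases}
\]
In each case the sum equals $\lambda(c,v)-1$. Using \eqref{eq:tail} and $b_u\leq mw_u$ for the nodes outside $J_c$, we obtain
\[
\frac1{a_{cv}}\sum_{u\neq v}a_{cu}b_u\leq\Big(\lambda(c,v)-1+\frac12\Big)w_v\leq\theta\,\lambda(c,v)\,w_v .
\]
For upper rows this gives the first part of \eqref{eq:contraction}, and for lower rows it gives the second part.

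\emph{The Rate of Convergence.}
By \eqref{eq:contraction}, $\Psi(\vec p)_v\leq\theta^2p_v$ for all $v\in F$. Let $\kappa=t^{(m-1)(n-1)}\lVert\vec x\rVert_\infty$, so that $\vec d^{(0)}=\vec x\leq\kappa\vec p$. Every $\vec d^{(j)}$ vanishes outside $F$, and induction gives $\vec d^{(j)}\leq\kappa\theta^{2j}\vec p$. Since $\lVert\vec p\rVert_\infty\leq m\leq t$, the bound \eqref{eq:rate} follows from \eqref{eq:errors}. In particular, 1) holds. \hfill$\blacksquare$

\end{document}
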